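# Rational Milnor–Witt motives by proper descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Garkusha's theorem that rational motivic spectra are equivalent to rational Milnor–Witt motives. In each of the plus and minus parts, a Milnor–Witt correspondence becomes a linear combination of graphs on a suitable proper cover, and rational motivic spectra satisfy descent for these covers. The proof needs no computation of the rational motivic sphere, no cancellation theorem, and no comparison with a category of modules.

## 1. Introduction

**Theorem A** (Garkusha [Ga]). *Let $k$ be an infinite perfect field of characteristic different from $2$. The canonical functor*
$$\Gamma: SH(k)_{\mathbb Q}\longrightarrow DM_{MW}(k)_{\mathbb Q}$$
*is an equivalence of symmetric monoidal triangulated categories.*

### Previous proofs

Garkusha computes the unit objects of both categories as motivic spectra and then compares their modules. This takes four substantial inputs.

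1. The theorem of Morel and Cisinski–Déglise identifying the plus part of the rational sphere with motivic cohomology [CD, §§16.1–16.2]. It passes through algebraic $K$-theory.
2. The computation of the minus part by Ananyevskiy–Levine–Panin [ALP].
3. Strict homotopy invariance [DF] and cancellation [FØ] for Milnor–Witt transfers.
4. An extension of the Röndigs–Østvær theorem [RØ], based on Riou's theorem that smooth schemes are dualizable after inverting the exponential characteristic [Ri].

Bachmann–Fasel [BF, §5] and Elmanto–Kolderup [EKo] reduce (4) to a formal argument, given dualizability. Bachmann [Ba] reproves (2) using his real étale comparison theorem. Together these give the simplest earlier route I know, and it still has all four steps. Déglise–Fasel–Jin–Khan [DFJK] treat general bases. They use (1) and define Milnor–Witt motives as modules, so the comparison with correspondences still needs (3) and (4).

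### What is new

We prove Theorem A without any of (1)–(4), by one argument for both signs.

Fix a sign $s\in\{+,-\}$. Call a field *$s$-closed* if it is algebraically closed (for $s=+$) or real closed (for $s=-$). An *$s$-cover* is a proper morphism of $k$-schemes that is surjective on $\Omega$-points for every $s$-closed extension $\Omega/k$. A presheaf is *$s$-locally zero* if each of its sections vanishes on some $s$-cover in its site. The proof rests on two statements about presheaves of $\mathbb Q$-vector spaces on smooth schemes.

**Theorem B.** *If $F$ is $s$-locally zero, then the $s$-part of $\Sigma^\infty F\in SH(k)_{\mathbb Q}$ is zero.*

**Proposition C.** *For smooth $X$, let $\tilde c_s(X)$ be the $s$-part of the presheaf of rational Milnor–Witt correspondences to $X$. The graph map $\mathbb Q(X)\to\tilde c_s(X)$ has $s$-locally zero kernel and cokernel.*

Theorem A follows from these almost formally. The general tools used are the six operations, the homotopy $t$-structure, transfers for finite field extensions, and resolution or alteration of singularities. They also underlie the earlier proofs, and §2 states exactly what we take from them.

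Several ideas have precedents. Comparing motives with and without transfers by descent goes back to Voevodsky; see [CD, §16.1] and [Ay2, Annexe B]. For $s=+$, Proposition C is essentially due to Suslin–Voevodsky [SV], and Theorem B is a form of the known $h$-descent. The proof of Lemma 5(a) is the descendability argument of Mathew [Ma], which Khan [Kh] applies to the plus part. The use of trace forms for real descent is in [Ba]. To my knowledge, the new points are Proposition C for $s=-$ and the resulting direct proof of Theorem A.

## 2. Conventions and quoted results

Let $\mathrm{Sch}$ be the category of separated $k$-schemes of finite type, and $\mathrm{Sm}$ the subcategory of smooth ones. A *presheaf* is a presheaf of $\mathbb Q$-vector spaces taking finite disjoint unions to products. Equivalently, it is a presheaf on connected schemes. For connected $U$, the space $\mathbb Q(X)(U)$ has basis $\operatorname{Hom}(U,X)$.

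We use the standard stable $\infty$-categorical enhancements. We write $\operatorname{map}$ for mapping complexes and put $\mathcal S(Y)=SH(Y)_{\mathbb Q}$. A complex is *coconnective* if $H^i=0$ for $i<0$.

### Quadratic forms

For a field $K\supset k$, the idempotents $e_\pm=(1\pm\langle-1\rangle)/2$ split $GW(K)_{\mathbb Q}$ into
$$GW(K)_+=\mathbb Q\quad\text{(by the rank)},\qquad GW(K)_-=W(K)\otimes\mathbb Q.$$
We have $GW(K)_s=\mathbb Q$ if $K$ is $s$-closed, and $GW(K)_-=0$ if $-1$ is a square in $K$. We also use two classical facts [Sc, Chs. 2–3].

**(Q)** The prime ideals of $W(K)\otimes\mathbb Q$ are the kernels of the signatures at the orderings of $K$. At an ordering, the signature of the trace form of a finite extension $L/K$ is the number of $K$-embeddings of $L$ into the real closure.

### Smooth models

**(R)** Every integral $Y\in\mathrm{Sch}$ receives a proper, surjective, generically finite morphism from a smooth connected scheme [dJ]. In characteristic zero we can and do take it birational [Hi]. We call it a *smooth model* of $Y$.

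### Motivic spectra

**(S1)** We use the following parts of the six-functor formalism ([Ay1]; [CD, §§2.3–2.4, 4.2–4.3]).

- For a closed immersion $i$ with open complement $j$, there is a triangle $j_!j^*N\to N\to i_*i^*N$. The functor $j_!$ satisfies the projection formula, and $\mathcal S(Y)\simeq\mathcal S(Y_{\rm red})$.
- For proper $f$, the functor $f_*$ satisfies base change and the projection formula, and it preserves compact objects.
- (Continuity.) If $Y$ is integral with function field $K$ and $A\in\mathcal S(Y)$ is compact, then $\operatorname{Hom}(A_K,B_K)=\operatorname{colim}_V\operatorname{Hom}(A_V,B_V)$, where $V$ runs over the dense opens of $Y$.

**(S2)** Morel's homotopy $t$-structure on $SH(k)$ satisfies $\Sigma^\infty U_+\in SH(k)_{\ge0}$ for smooth $U$, and $\bigcap_n SH(k)_{\ge n}=0$ ([Mo, §5.2]; [Ho2, §2.1]).

**(S3)** Morel's ring homomorphism $GW(K)\to\operatorname{End}(\mathbf 1_K)$ sends $\langle a\rangle$ to the class of $t\mapsto at$ on $\mathbb A^1/\mathbb G_m$. Let $g:\operatorname{Spec}L\to\operatorname{Spec}K$ be a field extension of degree $d$. The following endomorphisms of $\mathbf 1_K$ factor through the unit $\mathbf 1_K\to g_*\mathbf 1_L$:

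- the sum $1+\langle-1\rangle+1+\cdots$ with $d$ terms, if $L/K$ is simple [EKh, Prop. 2.2.5];
- the trace form of $L/K$, if $L/K$ is separable [Ho1, Thm. 1.9 and §3].

The idempotents $e_\pm$ give decompositions $\mathcal S(Y)=\mathcal S(Y)_+\times\mathcal S(Y)_-$ compatible with (S1). The $t$-structure of (S2) restricts to each $\mathcal S(k)_s$.

### Milnor–Witt correspondences

We use only the construction of these categories in [CF, §§3–5] and [DF, §§1, 3]. For smooth $U$ and $X$, with $X$ of pure dimension $d$, put
$$\tilde c(X)(U)=\operatorname{colim}_Z\widetilde{CH}{}^d_Z(U\times X,\omega_X)\otimes\mathbb Q.$$
Here $Z$ runs over the closed subsets whose components are finite and surjective over components of $U$. These groups are the morphisms of a $GW(k)$-linear symmetric monoidal category. Put $\tilde c_s(X)=e_s\tilde c(X)$.

**(M1)** The Rost–Schmid complex with supports in $Z$ starts in degree $d$, so a correspondence is determined by its coefficients at the generic points of $Z$. For connected $U$ with function field $K$, this gives an injection
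$$\tilde c(X)(U)\hookrightarrow\tilde c(X)(K)=\bigoplus_{x\in X_K\text{ closed}}GW(K(x),\lambda_x)_{\mathbb Q},$$
where $\lambda_x$ is a twisting line. The summand at $x$ is free of rank one over $GW(K(x))_{\mathbb Q}$. If $x$ is $K$-rational, its graph $[x]$ is a basis. Pullback respects supports, graphs and the $GW$-module structures.

**(M2)** Taking ranks of coefficients defines a full functor to Voevodsky's category $\mathrm{Cor}_k\otimes\mathbb Q$. By (M1), it identifies the plus part of rational Milnor–Witt correspondences with $\mathrm{Cor}_k\otimes\mathbb Q$.

**(M3)** Nisnevich sheafification preserves Milnor–Witt transfers; we omit it from the notation. The forgetful functor $\gamma_*$ from sheaves with these transfers to sheaves is exact and preserves sums. On derived categories it has a symmetric monoidal left adjoint $\gamma^*$, with $\gamma^*\mathbb Q(X)=\tilde c(X)$.

Let $\mathcal D$ and $\widetilde{\mathcal D}$ be the $\mathbb A^1$-localizations of the derived categories of sheaves without and with transfers. They are compactly generated by the objects $\mathbb Q(X)$ and $\tilde c(X)$, respectively. Inverting
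$$T=\operatorname{cone}\big(\mathbb Q(\mathbb G_m)\to\mathbb Q(\mathbb A^1)\big)$$
gives $\mathcal S(k)$ and $\widetilde{\mathcal S}:=DM_{MW}(k)_{\mathbb Q}$. The functor $\Gamma$ is the symmetric monoidal, colimit-preserving functor induced by $\gamma^*$. In both settings, for compact $A$, we have the usual stabilization formula ([CD, §5.3]; [Ro, §2]):
$$\operatorname{Hom}(\Sigma^\infty A,\Sigma^\infty B)=\operatorname{colim}_n\operatorname{Hom}(A\otimes T^{\otimes n},B\otimes T^{\otimes n}).\tag{$*$}$$

We write $M_s=e_s\Sigma^\infty:\mathcal D\to\mathcal S(k)_s$.

## 3. Covers

In §§3–5 the sign $s$ is fixed, and we drop it from "$s$-cover" and "$s$-locally zero". Covers are stable under composition and base change. Hence locally zero presheaves on $\mathrm{Sch}$ are closed under direct sums, as well as subobjects and quotients.

An *$s$-closure* of a field is an $s$-closed algebraic extension. For $s=-$ there may be none.

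**Lemma 1.** *Let $(L_i)$ be a family of finite extensions of a field $K\supset k$. Suppose that every $s$-closure of $K$ contains a $K$-isomorphic copy of some $L_i$. Then there is a finite subfamily with the same property such that, for $g:\coprod\operatorname{Spec}L_i\to\operatorname{Spec}K$, the unit $\mathbf 1\to g_*\mathbf 1$ has a retraction in $\mathcal S(K)_s$.*

*Proof.* For $s=+$, choose one $L_i$ and write it as a tower of simple extensions. At each step, the first endomorphism in (S3) is the degree, which is invertible. Compose the resulting retractions.

Let $s=-$. If $K$ has no ordering, then $GW(K)_-=0$ by (Q). So $\mathcal S(K)_-=0$ and the empty family works. Otherwise $K$ has characteristic zero. Let $q_i$ be the trace form of $L_i/K$. By (Q), no prime ideal of $GW(K)_-$ contains every $q_i$, so there is a finite relation $\sum a_iq_i=1$. Taking signatures shows that the fields occurring in it still satisfy the hypothesis. By (S3), the endomorphism $\sum a_iq_i=1$ factors through $\mathbf 1\to g_*\mathbf 1$. ∎

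**Lemma 2.** *Every $Y\in\mathrm{Sch}$ has a cover $f:Y'\to Y$ with $Y'$ smooth, such that $\dim f^{-1}(Z)<\dim Y$ for every closed $Z\subset Y$ with $\dim Z<\dim Y$.*

*Proof.* Take the disjoint union of smooth models of the irreducible components of $Y$. This is a cover over a dense open subset. In characteristic zero that holds by birationality. In positive characteristic it holds by surjectivity, since $k$ has no real closed extension.

By induction on dimension, add a cover of the closed complement constructed in the same way. Every component of the resulting $Y'$ is generically finite over its image, which gives the dimension bound. ∎

**Lemma 3.** *Let $U$ be smooth and connected with function field $K$, and let $f:Y\to U$ be proper. If $Y_K$ has a point over every $s$-closure of $K$, then $f$ is a cover.*

*Proof.* For $s=+$, the map $f$ is proper and dominant, hence surjective.

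For $s=-$, let $u\in U(\Omega)$ with $\Omega$ real closed. The completed local ring of $U_\Omega$ at $u$ is $\Omega[[t_1,\dots,t_d]]$. Let $\Omega'$ be the field of $d$-fold iterated Puiseux series over $\Omega$. It is real closed, and its natural valuation ring $O$ dominates $\Omega[[t_1,\dots,t_d]]$ and has residue field $\Omega$.

The map $\operatorname{Spec}O\to U$ restricts to $u$ on the closed point and sends the generic point to the generic point. The algebraic closure of $K$ in $\Omega'$ is real closed, so $\operatorname{Spec}\Omega'\to U$ lifts to $Y$. By properness the lift extends to $\operatorname{Spec}O$. Its closed point lifts $u$. ∎

## 4. Proof of Theorem B

For $N\in\mathcal S(Y)_s$ and a $Y$-scheme $W$, put $N(W)=\operatorname{map}(\mathbf 1_W,N_W)$.

**Lemma 4.** *Let $f:Y'\to Y$ be a cover. There is a dense open $j:V\to Y$ such that $j_!j^*N$ is a retract of $f_*f^*j_!j^*N$ for every $N\in\mathcal S(Y)_s$.*

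*Proof.* The projection formulas give
$$f_*f^*j_!j^*N\simeq j_!(j^*f_*\mathbf 1\otimes j^*N).$$
So it suffices to find a dense open over which $\mathbf 1\to f_*\mathbf 1$ has a retraction. Passing to $Y_{\rm red}$ and removing the intersections of its components, we may assume that $Y$ is integral, with function field $K$.

Since $f$ is a cover, Lemma 1 applies to the residue fields of the closed points of $Y'_K$. The resulting split monomorphism $\mathbf 1\to g_*\mathbf 1$ factors through $f_{K*}\mathbf 1=(f_*\mathbf 1)_K$. Thus $\mathbf 1\to f_*\mathbf 1$ has a retraction over $K$. Both objects are compact, so by continuity it has one over a dense open. ∎

**Lemma 5.** *Let $E\in\mathcal S(k)_s$.*

*(a) For a cover $f:Y'\to Y$ with Čech nerve $Y'_\bullet$, the map $E(Y)\to\operatorname{Tot}E(Y'_\bullet)$ is an equivalence.*

*(b) If $E(U)$ is coconnective for all smooth $U$, then $E(Y)$ is coconnective for all $Y\in\mathrm{Sch}$.*

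*Proof.* Given a cover $f$, choose $j:V\to Y$ as in Lemma 4. Let $i:Z\to Y$ be its complement, and put $Z'=f^{-1}(Z)$. Both parts use induction on $\dim Y$, starting from the empty scheme.

(a) We claim that every $N\in\mathcal S(Y)_s$ lies in the thick subcategory generated by the image of $f_*$. This holds for $j_!j^*N$ by Lemma 4. It holds for $i_*i^*N$ by induction applied to the cover $Z'\to Z$, because $Z'\to Y$ factors through $f$. The localization triangle proves the claim.

The objects $N$ for which $N(Y)\to\operatorname{Tot}N(Y'_\bullet)$ is an equivalence form a thick subcategory. It therefore suffices to treat $N=f_*N'$. Proper base change gives $N(W)\simeq N'(W\times_YY')$, naturally in $W$. The assertion becomes descent for $N'$ along $Y'\times_YY'\to Y'$, which holds because this map has a section.

(b) Choose $f$ as in Lemma 2. Apply $\operatorname{map}(\mathbf 1,-)$ to the retraction of Lemma 4 for $N=E_Y$. This shows that
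$$\operatorname{fib}\big(E(Y)\to E(Z)\big)\quad\text{is a retract of}\quad\operatorname{fib}\big(E(Y')\to E(Z')\big).$$
The complex $E(Y')$ is coconnective by hypothesis, and $E(Z)$ and $E(Z')$ are coconnective by induction. Coconnective complexes are closed under fibres, retracts and extensions. So $E(Y)$ is coconnective. ∎

*Proof of Theorem B.* Let $E\in\mathcal S(k)_s$ be such that $E(U)$ is coconnective for all smooth $U$. Regard $Y\mapsto E(Y)$ as an object of the derived category of presheaves on $\mathrm{Sch}$. It is coconnective by Lemma 5(b).

**Step 1: $\operatorname{map}(G,E)=0$ for every locally zero presheaf $G$ on $\mathrm{Sch}$.**

For a cover $f:Y'\to Y$, let $C_f$ be the cokernel of $\mathbb Q(Y')\to\mathbb Q(Y)$. It is locally zero, since any map $W\to Y$ lifts to $Y'$ on the cover $W\times_YY'$ of $W$. The complex
$$\cdots\to\mathbb Q(Y'\times_YY')\to\mathbb Q(Y')\to\mathbb Q(Y)\to C_f\to0$$
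is exact: evaluate it on a connected scheme and use that the Čech nerve of a nonempty set is contractible. Hence $\operatorname{map}(C_f,E)=0$ by Lemma 5(a).

Each section of $G$ is killed by a cover. So there is an exact sequence
$$0\to G'\to\bigoplus C_f\to G\to0,$$
and $G'$ is again locally zero. It follows that
$$\operatorname{Hom}(G,E[n])\cong\operatorname{Hom}(G',E[n-1]).$$
For $n<0$ the left side vanishes by coconnectivity. Induction on $n$, for all $G$ at once, shows that it always vanishes.

**Step 2: $\operatorname{map}(M_sF,E)=0$ for every locally zero presheaf $F$ on $\mathrm{Sm}$.**

Choose a resolution $P\to F$ by sums of presheaves $\mathbb Q(X)$ with $X$ smooth. The same terms and differentials define a complex $\bar P$ of presheaves on $\mathrm{Sch}$. By adjunction and the Yoneda lemma,
$$\operatorname{map}(M_sF,E)\simeq\operatorname{map}(P,E|_{\mathrm{Sm}})\simeq\operatorname{map}(\bar P,E).$$
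On smooth schemes, each homology presheaf of $\bar P$ is $F$ or $0$. By Lemma 2, these presheaves are therefore locally zero on $\mathrm{Sch}$.

Since $E$ is coconnective, $\operatorname{Hom}(\bar P,E[n])=\operatorname{Hom}(\tau_{\le n}\bar P,E[n])$, with homological indexing. The truncation is a finite extension of shifts of locally zero presheaves. So this group vanishes by Step 1.

**Step 3.** By (S2), Step 2 applies to $E=(\tau_{\le n}M_sF)[-n]$, where the truncation is now for the homotopy $t$-structure. Thus the canonical map $M_sF\to\tau_{\le n}M_sF$ is zero, which forces $\tau_{\le n}M_sF=0$. This holds for every $n$, so $M_sF=0$ by (S2). ∎

## 5. Proof of Proposition C

Let $U$ be smooth and connected, with function field $K$. In this section $[x]$ denotes the $s$-part of the graph of $x$.

**The kernel.** Distinct morphisms $U\to X$ give distinct rational points of $X_K$. If $GW(K)_s\ne0$, their graphs are linearly independent by (M1), so the kernel vanishes on $U$. If $GW(K)_s=0$, then $K$ has no $s$-closure. In that case $\varnothing\to U$ is a cover by Lemma 3, and it kills every section.

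**The cokernel.** Let $\alpha\in\tilde c_s(X)(U)$ be supported on $Z\subset U\times X$, with $Z$ finite over $U$. We first show that each $s$-closure $\Omega$ of $K$ contains a finite extension $L/K$ such that
$$\alpha_L=\sum_j a_j[x_j],\qquad a_j\in\mathbb Q,\quad x_j\in Z_K(L).\tag{$**$}$$

The residue fields of the finite scheme $Z_\Omega$ are $\Omega$ or, when $s=-$, possibly $\Omega(\sqrt{-1})$. So for a sufficiently large finite subextension $L$, each point of $Z_L$ is $L$-rational or, when $s=-$, has $\sqrt{-1}$ in its residue field. Points of the second kind contribute nothing to the minus part. By (M1), $\alpha_L$ therefore has the form $(**)$ with $a_j\in GW(L)_s$. Now
$$\operatorname{colim}_{L\subset\Omega}GW(L)_s=GW(\Omega)_s=\mathbb Q,$$
so after enlarging $L$ the coefficients lie in $\mathbb Q$. This proves $(**)$.

By Lemma 1, choose finitely many of these fields, $L_1,\dots,L_r$, such that every $s$-closure of $K$ contains a copy of one of them. Let $N_i$ be the normalization of $U$ in $L_i$, and let $U_i$ be a smooth model of $N_i$. Then $\coprod U_i\to U$ is a cover by Lemma 3. Indeed, in characteristic zero $k(U_i)=L_i$. In positive characteristic only algebraic closures need to be tested, and $k(U_i)/K$ is finite.

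Since $Z$ is finite over $U$, each point $x_j\in Z_K(L_i)$ extends to a morphism $N_i\to Z$. It thus gives a morphism $x_j:U_i\to X$. The correspondences $\alpha|_{U_i}$ and $\sum a_j[x_j]$ agree at the generic point of $U_i$, so they are equal by (M1). Hence the cover $\coprod U_i\to U$ kills the class of $\alpha$ in the cokernel. ∎

## 6. Proof of Theorem A

The action of $e_\pm\in GW(k)_{\mathbb Q}$ on correspondences splits $\widetilde{\mathcal D}$ and $\widetilde{\mathcal S}$ into plus and minus factors. Put $G_s=e_s\gamma^*:\mathcal D\to\widetilde{\mathcal D}_s$.

**Step 1: the unit of the adjunction is stably invertible.**

As in [RØ] and [Ga], the projection $\tilde c(X\times\mathbb A^1)\to\tilde c(X)$ is an $\mathbb A^1$-homotopy equivalence of underlying presheaves. Its homotopy inverse is the zero section, and the homotopy is
$$\tilde c(X\times\mathbb A^1)\otimes\mathbb Q(\mathbb A^1)\to\tilde c(X\times\mathbb A^1\times\mathbb A^1)\to\tilde c(X\times\mathbb A^1).$$
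The first map takes the product with a graph, and the second is induced by multiplication on $\mathbb A^1$.

By (M3), the functor $\gamma_*$ therefore preserves $\mathbb A^1$-equivalences and descends to the localizations. There it gives the right adjoint of $G_s$. Let $u_B:B\to\gamma_*G_sB$ be the unit.

For $B=\mathbb Q(X)$, this unit is the graph map $\mathbb Q(X)\to\tilde c_s(X)$. By Proposition C and Theorem B, the functor $M_s$ kills its kernel and cokernel. The objects $\mathbb Q(X)$ generate the compact objects as a thick subcategory. Hence **$M_s(u_B)$ is invertible for every compact $B\in\mathcal D$.**

**Step 2: $\Gamma$ respects the signs.**

This is standard, but we include a proof. Let $\sigma\in\operatorname{End}_{\mathcal S(k)}(\mathbf 1)$ be the class of $t\mapsto-t$ on $T$. We must show that $\Gamma(\sigma)$ acts by the sign $s$ on the unit of $\widetilde{\mathcal S}_s$.

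For $s=+$, we may use ordinary finite correspondences by (M2). The equation
$$x^2+\lambda(1-t)x-t=0$$
defines a finite correspondence from $\mathbb G_m\times\mathbb A^1$, with coordinates $(t,\lambda)$, to $\mathbb G_m$, with coordinate $x$. Setting $\lambda=1$ and $\lambda=-1$ gives
$$[t]+[-1]=[-t]+[1]$$
as endomorphisms of $G_+\mathbb Q(\mathbb G_m)$. The constant maps vanish on the direct summand $G_+T[-1]$. So $t\mapsto-t$ acts as the identity on $G_+T$, as required.

For $s=-$, put $F=\gamma_*G_-\mathbf 1=\tilde c_-(\operatorname{Spec}k)$. This presheaf vanishes on smooth $k(\sqrt{-1})$-schemes, so it is locally zero for the sign $+$. By Theorem B, $\sigma$ acts as $-1$ on $\Sigma^\infty F$. Hence $\Gamma(\sigma)$ acts as $-1$ on $\Gamma\Sigma^\infty F$ and on its summand $\Sigma^\infty G_-\gamma_*G_-\mathbf 1$. By the triangle identity, the unit $\Sigma^\infty G_-\mathbf 1$ is a retract of the latter object. This proves the claim.

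Thus $\Gamma$ is the product of two functors $\Gamma_s:\mathcal S(k)_s\to\widetilde{\mathcal S}_s$, with $\Gamma_sM_s=\Sigma^\infty G_s$.

**Step 3: each $\Gamma_s$ is an equivalence.**

Let $A,B\in\mathcal D$ be compact. We show that
$$\Gamma_s:\operatorname{Hom}(M_sA,M_sB)\to\operatorname{Hom}(\Sigma^\infty G_sA,\Sigma^\infty G_sB)$$
is bijective. Since $T$ is stably invertible, we may tensor both $A$ and $B$ with a power of $T$ at any point.

*Injectivity.* By $(*)$, after such a twist an element of the kernel has the form $M_s\psi$, where $\psi:A\to B$ satisfies $G_s\psi=0$. Then $u_B\psi=(\gamma_*G_s\psi)u_A=0$. Step 1 gives $M_s\psi=0$.

*Surjectivity.* By $(*)$, after a twist an element of the target has the form $\Sigma^\infty\varphi$, with $\varphi:G_sA\to G_sB$. Let $\varphi':A\to\gamma_*G_sB$ be its adjoint, and let $\varepsilon$ be the counit at $G_sB$. Then $\varepsilon\circ G_s\varphi'=\varphi$ and $\varepsilon\circ G_su_B=\mathrm{id}$. Therefore
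$$\Gamma_s\big((M_su_B)^{-1}\circ M_s\varphi'\big)=\Sigma^\infty\varepsilon\circ\Sigma^\infty G_s\varphi'=\Sigma^\infty\varphi.$$

It follows that $\Gamma_s$ is fully faithful on the compact generators $M_s\mathbb Q(X)\otimes T^{\otimes n}[m]$, for $m,n\in\mathbb Z$. It preserves colimits and sends these objects to compact generators of $\widetilde{\mathcal S}_s$. So it is an equivalence.

Hence $\Gamma=\Gamma_+\times\Gamma_-$ is an equivalence. It is exact and symmetric monoidal by construction. ∎

**Remark.** By (M2), the category $\widetilde{\mathcal S}_+$ is Voevodsky's $DM(k)_{\mathbb Q}$. The Morel–Cisinski–Déglise equivalence $SH(k)_{\mathbb Q,+}\simeq DM(k)_{\mathbb Q}$, which the earlier proofs take as input, is therefore a consequence of this one.

## References

The papers [BF], [CF], [DF] and [FØ] are collected in T. Bachmann, B. Calmès, F. Déglise, J. Fasel and P. A. Østvær, *Milnor–Witt motives*, Mem. Amer. Math. Soc. (2025), arXiv:2004.06634. Section numbers refer to the separate arXiv versions.

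- [ALP] A. Ananyevskiy, M. Levine, I. Panin, *Witt sheaves and the η-inverted sphere spectrum*, J. Topol. 10 (2017).
- [Ay1] J. Ayoub, *Les six opérations de Grothendieck et le formalisme des cycles évanescents dans le monde motivique*, Astérisque 314–315 (2007).
- [Ay2] J. Ayoub, *L'algèbre de Hopf et les groupes de Galois motiviques d'un corps de caractéristique nulle, I*, J. reine angew. Math. 693 (2014).
- [Ba] T. Bachmann, *Motivic and real étale stable homotopy theory*, Compos. Math. 154 (2018).
- [BF] T. Bachmann, J. Fasel, *On the effectivity of spectra representing motivic cohomology theories*, arXiv:1710.00594.
- [CD] D.-C. Cisinski, F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.
- [CF] B. Calmès, J. Fasel, *The category of finite MW-correspondences*, arXiv:1412.2989.
- [DF] F. Déglise, J. Fasel, *MW-motivic complexes*, arXiv:1708.06095.
- [DFJK] F. Déglise, J. Fasel, F. Jin, A. A. Khan, *On the rational motivic homotopy category*, J. Éc. polytech. Math. 8 (2021).
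- [dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).
- [EKh] E. Elmanto, A. A. Khan, *Perfection in motivic homotopy theory*, Proc. Lond. Math. Soc. 120 (2020).
- [EKo] E. Elmanto, H. Kolderup, *On modules over motivic ring spectra*, Ann. K-Theory 5 (2020).
- [FØ] J. Fasel, P. A. Østvær, *A cancellation theorem for Milnor–Witt correspondences*, arXiv:1708.06098.
- [Ga] G. Garkusha, *Reconstructing rational stable motivic homotopy theory*, Compos. Math. 155 (2019), arXiv:1705.01635.
- [Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964).
- [Ho1] M. Hoyois, *A quadratic refinement of the Grothendieck–Lefschetz–Verdier trace formula*, Algebr. Geom. Topol. 14 (2014).
- [Ho2] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. reine angew. Math. 702 (2015).
- [Kh] A. A. Khan, *Descendability and descent in topological weaves*, arXiv:2607.07137.
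- [Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).
- [Mo] F. Morel, *An introduction to $\mathbb A^1$-homotopy theory*, ICTP Lecture Notes 15 (2004).
- [Ri] J. Riou, Appendix B to M. Levine, Y. Yang, G. Zhao, *Algebraic elliptic cohomology theory and flops I*, Math. Ann. 375 (2019).
- [Ro] M. Robalo, *K-theory and the bridge from motives to noncommutative motives*, Adv. Math. 269 (2015).
- [RØ] O. Röndigs, P. A. Østvær, *Modules over motivic cohomology*, Adv. Math. 219 (2008).
- [Sc] W. Scharlau, *Quadratic and Hermitian forms*, Springer, 1985.
- [SV] A. Suslin, V. Voevodsky, *Singular homology of abstract algebraic varieties*, Invent. Math. 123 (1996).
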